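# A Time-Optimal Approximation Scheme for Min-Norm Paths, with an Application to Perfect Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of choosing an $s$-$t$ path or a perfect matching whose vector of edge values has the smallest symmetric monotone norm. Chen, Li, Rabani and Zhang (ICALP 2025) gave an $O(\log\log n)$-approximation for paths and asked whether a constant factor is possible in polynomial time. We give a deterministic $(1+\varepsilon)$-approximation that runs in time $n^{O(1/\sqrt\varepsilon)}$. We also show that, under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor. For bipartite perfect matching we improve the ratio from $O(\log n)$ to $O(\log\log n)$ while matching every vertex, which answers a second question of theirs. Both algorithms rest on a new dynamic program, which meets $d$ budget constraints on a path within a factor $1+\varepsilon$ in time $(2/\varepsilon)^{O(d)}\mathrm{poly}(n)$.

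## 1 Introduction

The cost of a combinatorial solution is usually measured by the sum or by the maximum of its element values. Symmetric monotone norms include both measures, as well as $\ell_p$ norms, top-$\ell$ norms and maxima of these. Chakrabarty and Swamy [9] began the study of approximation algorithms for an arbitrary such norm. Chen, Li, Rabani and Zhang [12] then introduced the following framework.

**Definition 1.1 (MinNorm).** The input is a set $\mathcal U$ of $n$ elements with values $v_e\ge0$, a family $\mathcal F$ of feasible subsets, and an evaluation oracle for a symmetric monotone norm $f$ on $\mathbb R^n$. Let $\boldsymbol v[S]$ be the vector with entry $v_e$ for $e\in S$ and $0$ elsewhere. The task is to find $S\in\mathcal F$ minimizing $f(\boldsymbol v[S])$.

To our knowledge, the best previous bounds for the three cases we consider are those of [12].

1. (**MinNorm-Path**: $s$-$t$ paths in a digraph.) There is an $\alpha$-approximation in time $n^{O(\log\log n/\alpha)}$ for $9\le\alpha\le\log\log n$. In polynomial time this gives the ratio $O(\log\log n)$.
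2. (**MinNorm-PerMat**: perfect matchings in a bipartite graph.) The ratio is $O(\log n)$. It becomes $8+\delta$ if a small constant fraction of the vertices may stay unmatched.
3. (**MinNorm-IntCov**: covers of a target interval by given intervals.) The ratio is a large constant.

That paper leaves open whether paths admit a constant factor in polynomial time, and whether perfect matching admits a nontrivial approximation that matches all vertices.

### Our Contributions

1. (Theorem 4.1, Corollary 4.2.) We meet $d$ budgets on a path within a factor $1+\varepsilon$ in time $(2/\varepsilon)^{O(d)}\mathrm{poly}(n)$. The dynamic program of [12] needs $(\log n/\varepsilon)^{O(d)}\mathrm{poly}(n)$. In particular, $d=O(\log n)$ budgets can now be handled in polynomial time.
2. (Theorem 5.1.) MinNorm-Path has a $(1+\varepsilon)$-approximation running in time $n^{O(1/\sqrt\varepsilon)}$. The algorithm builds one list of paths that serves all norms. The same bound holds for MinNorm-IntCov (Corollary 5.4).
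3. (Theorem 6.1.) Under the Exponential Time Hypothesis (ETH), a $(1+\varepsilon)$-approximation for MinNorm-Path needs time $n^{\Omega(1/\sqrt\varepsilon)}$.
4. (Theorem 7.1.) MinNorm-PerMat has a polynomial-time $O(\log\log n)$-approximation.

All our algorithms are deterministic. We do not optimize the constants in the exponents.

## 2 Related Work

**General Symmetric Norm Optimization:** The reduction of a norm to a few budgets by guessing thresholds comes from [9] and is stated in general form in [12]. Gupta, Moondra and Singh [13] show that every feasible set contains $n^{O(1/\varepsilon)}$ solutions that together approximate all symmetric monotone norms within $1+\varepsilon$. Norms as packing constraints are studied in [1].

**Multi-budgeted Optimization:** For a constant number of objectives, approximation schemes are classical [17]; for matchings see [11]. For paths with arbitrarily many budgets, Li, Xu and Zhang [16] obtain a polylogarithmic factor in quasi-polynomial time. Hardness results for vector costs are given in [8]. Bamas, Li and Rohwedder [4] extend the result of [16] to general dynamic programs, and they also treat bipartite matching through a path subroutine. As described in [4], Armbruster, Grandoni, Tinguely and Wiese [2] add up to logarithmically many constraints to dynamic programs. We do not use these results.

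**Techniques:** Several ingredients of our proofs are borrowed.

- The bottom level of our recursion is the doubling dynamic program of [12].
- Later subproblems react to the solutions of earlier ones, as in recursive greedy [10].
- We control errors with a quadratic potential, as in Blackwell's approachability theorem [6]. We tighten the control on coordinates that drift, as in discrepancy algorithms [5].
- Section 5 uses the Faber–Schauder expansion. The exponent $1/\sqrt\varepsilon$ mirrors the metric entropy of convex functions [7].
- Section 7 uses a $p$-th power potential familiar from load balancing [3].

## 3 Preliminaries

Graphs have $n\ge2$ edges and no isolated vertices. Running times hide factors polynomial in the input length. Sums over a walk count edges with multiplicity. Two walks are *parallel* if they have the same first vertex and the same last vertex. A *trivial* walk has no edges. Products and roundings of vectors are taken coordinatewise, and $x^\pm=\max\{\pm x,0\}$.

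For a set or walk $P$, let $\mathrm{Top}_\ell(P)$ be the sum of its $\ell$ largest values, padding with zeros if necessary. Let $g_P(\theta)=\sum_{e\in P}(v_e-\theta)^+$. For every $\theta\ge0$,
$$\mathrm{Top}_\ell(P)\le \ell\theta+g_P(\theta),\tag{1}$$
with equality when $\theta$ is the $\ell$-th largest value.

**Lemma 3.1** ([14]). *If $P,Q\subseteq\mathcal U$ satisfy $\mathrm{Top}_\ell(P)\le\alpha\,\mathrm{Top}_\ell(Q)$ for all $\ell\in[n]$, then $f(\boldsymbol v[P])\le\alpha f(\boldsymbol v[Q])$ for every symmetric monotone norm $f$.*

Suppose that the largest value in $Q$ is $1$. The *profile* $a_Q(\theta)$ is the least power of two that is at least $1+\sum_{e\in Q:\,v_e>\theta}v_e$. It is non-increasing and right-continuous, and it takes $O(\log n)$ possible values. Since $\mathrm{Top}_\ell(Q)\ge1$, we have
$$g_Q(\theta)\le a_Q(\theta),\qquad a_Q(\theta)\le4\,\mathrm{Top}_\ell(Q)\ \text{ if $\theta$ is at least the $\ell$-th largest value of $Q$.}\tag{2}$$

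Our running times are expressed through numbers of lattice points. For $\pi\in\mathbb Q^d_{>0}$ and an integer $\rho\ge2$, put
$$\|z\|_\pi=\sum_i\pi_i|z_i|,\qquad N_\pi(m)=|\{z\in\mathbb Z^d:\|z\|_\pi\le m\}|,\qquad \Gamma_\rho(\pi,D)=\prod_{j\ge-40}N_\pi(\rho^{-j}D).$$
All but finitely many factors equal $1$.

**Lemma 3.2.**

*(a) $\ln\Gamma_2(\pi,D)=O\big(D+\sum_i\min\{\pi_i^{-2},\pi_i^{-1/2}\}\big)$.*

*(b) If $D\le\rho d$, then $\ln\Gamma_\rho(\mathbf 1,D)=O(d\log\rho)$.*

*Proof.* For $\sigma>0$ we have $N_\pi(m)\le\sum_{z\in\mathbb Z^d}e^{\sigma(m-\|z\|_\pi)}$. Hence
$$\ln N_\pi(m)\le\sigma m+\sum_i\psi(\sigma\pi_i),\qquad\text{where }\psi(x)=\ln\Big(1+\frac2{e^x-1}\Big).$$
Note that $\psi(x)\le4/x^2$ and $\psi(x)\le\ln(1+2/x)\le\sqrt{2/x}$.

For (a), take $\sigma=2^{j/2}$ in the $j$-th factor and sum the geometric series.

For (b), take $\sigma=\rho^{-41}$ in the 42 factors with $j\le1$. Each contributes $O(d\log\rho)$. For $j\ge2$ we have $\rho^{-j}D\le2^{1-j}d$, and $\sigma=2^{j/2}$ gives a total of $O(d)$. ∎

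## 4 A General Algorithm for Multi-Budgeted Walks

This section proves our main tool. The weights $\pi$ in its statement are needed only for the optimal exponent in Section 5.

**Theorem 4.1.** *Consider a digraph with edge costs $c:E\to\mathbb Q^d_{\ge0}$ and $c_0:E\to\mathbb Q$. Let $\pi\in\mathbb Q_{>0}^d$, let $D\ge\min_i\pi_i$, let $\rho\ge2$ be an integer, and write $\Gamma=\Gamma_\rho(\pi,D)$. In time $(n\Gamma)^{O(1)}$ one can compute a set $W$ of walks, each with at most $n\Gamma^{O(1)}$ edges, with the following property. For every walk $Q$ with at most $n$ edges and $\|c(Q)\|_\pi\le D$, some $P\in W$ is parallel to $Q$ and satisfies*
$$\|c(P)-c(Q)\|_\infty\le1,\qquad c_0(P)\le c_0(Q).$$

**Corollary 4.2.** *Given budgets $b\in\mathbb Q^d_{>0}$ and $\varepsilon\in(0,1]$, in time $(2/\varepsilon)^{O(d)}\mathrm{poly}(n)$ one can compute a set $W$ of walks with the following property. Every walk $Q$ with at most $n$ edges and $c(Q)\le b$ has a parallel $P\in W$ with $c(P)\le(1+\varepsilon)b$ and $c_0(P)\le c_0(Q)$.*

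*Proof.* Divide $c_i$ by $\varepsilon b_i$. Apply Theorem 4.1 with $\pi=\mathbf 1$, $D=d/\varepsilon$ and $\rho=\lceil2/\varepsilon\rceil$, and use Lemma 3.2(b). ∎

We first explain the idea. If a walk is cut into $K$ pieces and each piece is approximated with error $1/K$, then each piece is as hard as the whole walk. We allow each piece the larger error $K^{-2/3}$, and we ask that its error vector be almost orthogonal to the error accumulated so far. In most coordinates the errors then grow like a random walk and stay small. The few coordinates that drift receive accuracy $1/(4K)$ in the remaining pieces.

In this way subproblems become geometrically easier with their depth, and the instructions passed to them become geometrically shorter. The number of possible sequences of instructions is therefore small, and we can tabulate them all.

### 4.1 Requests

Scale $\pi$ and $D$ so that $\min_i\pi_i=1$. This does not change $\Gamma$. Set
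$$r=300\rho,\qquad K=r^3,\qquad D_k=D\rho^{-k},\qquad\tau_k=D(2K)^{-k},$$
and let $L\ge1$ be the least integer with $D_L\le1/2$. We will use $\tau_k\le D_k$, $K\tau_{k+1}=\tau_k/2$, $r\le\rho^{10}$ and $16K\le\rho^{40}$.

Since $N_\pi(m)\ge m$, and $\rho^{40}D_k\ge\rho^{L-k}$ for $k<L$, we have $\Gamma\ge\rho^{L^2/2}$. Also $(\log 2n)^L\le2^{L^2+(\log\log2n)^2}$. Therefore
$$D\le\rho^L,\qquad r^{L^2}\le\Gamma^{20},\qquad(\log2n)^L\le(n\Gamma)^{O(1)}.\tag{3}$$

A *request* is a pair $(\lambda,H)$. The vector $\lambda\in\mathbb Z^d_{\ge1}$ prescribes the accuracy of each coordinate. The set $H$ consists of nonnegative vectors called *checks*.

The only request of depth $0$ is $(\mathbf 1,\{\pi\})$. For $k<L$, call a pair $(Z,z)$ with $Z\subseteq[d]$ and $z\in\mathbb Z^d$ *legal at depth $k$* if
$$\sum_{i\in Z}\pi_i\le D_k\qquad\text{and}\qquad\|z\|_\pi\le KD_k.$$
A request $(\lambda,H)$ of depth $k$ has one child $(\lambda',H')$ of depth $k+1$ for each legal pair, defined by
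$$\lambda'_i=\begin{cases}r^2\lambda_i&i\notin Z,\\4K\lambda_i&i\in Z,\end{cases}\qquad\qquad H'=H\cup\{\pi\lambda',\ \pi\lambda z^+,\ \pi\lambda z^-\}.$$

Each depth has at most $\prod_{j<L}N_\pi(KD_j)^2\le\Gamma^2$ requests. They can be listed coordinate by coordinate, in polynomial time per request. By induction, every request satisfies
$$\pi\lambda\in H,\qquad|H|\le3L+1,\qquad h\le KD\,\pi\lambda\quad\text{for all }h\in H.\tag{4}$$

The *$\lambda$-load* of a walk $P$ is $\langle\pi\lambda,c(P)\rangle$. Fix a request $(\lambda,H)$ of depth $k$. A walk $Q$ is *admissible* if it has at most $n$ edges and $\lambda$-load at most $D_k$. A walk $P$ *answers* $Q$ if it is parallel to $Q$ and

- **(A1)** $\|\lambda(c(P)-c(Q))\|_\infty\le1$;
- **(A2)** $|\langle h,c(P)-c(Q)\rangle|\le\tau_k$ for all $h\in H$;
- **(A3)** $c_0(P)\le c_0(Q)$.

A set $W_k$ is *complete* if it contains an answer to every admissible walk, for every request of depth $k$. We compute complete sets $W_L,W_{L-1},\dots,W_0$ in this order and return $W_0$.

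To *prune* a set of walks by a signature means to keep one walk of least $c_0$ for each combination of first vertex, last vertex and signature.

### 4.2 The Bottom Level

**Lemma 4.3.** *A complete set $W_L$, whose walks have at most $2n$ edges, can be computed in time $(n\Gamma)^{O(1)}$.*

*Proof.* Fix a request of depth $L$. Write
$$\tau=\tau_L,\qquad m=\lceil\log_2n\rceil,\qquad B=KD+\tau,\qquad\delta=\frac{\tau}{4mB}.$$
For $h\in H$, define $F_h(e)=\langle h,c(e)\rangle+\tau/(4n)$. By (4), every admissible $Q$ has $F_h(Q)\le B$.

Let $X_0=E$. To obtain $X_i$, take the walks of $X_{i-1}$ and all concatenations of two of them. Discard the walks with some $F_h>2B$, and prune by the signature $(\lfloor\log_{1+\delta}F_h\rfloor)_{h\in H}$.

Let $Q$ be admissible. By induction on $i\le m$, every nontrivial subwalk $Q'$ of $Q$ with at most $2^i$ edges has a parallel $P'\in X_i$ with $c_0(P')\le c_0(Q')$ and
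$$(1+\delta)^{-i}\le F_h(P')/F_h(Q')\le(1+\delta)^i\qquad(h\in H).$$
Indeed, split $Q'$ in the middle and concatenate the representatives of the two halves. The result is not discarded, because $(1+\delta)^m\le1+2m\delta\le3/2$. Pruning then changes each $F_h$ by a factor of at most $1+\delta$.

So a nontrivial $Q$ has a representative $P\in X_m$ with $|F_h(P)-F_h(Q)|\le2m\delta B=\tau/2$. Both walks have at most $2n$ edges, so the added terms $\tau/(4n)$ contribute between $0$ and $\tau/2$ to each. This proves (A2).

Since $\pi\lambda\in H$, both walks have $\lambda$-load at most $D_L+\tau_L\le1$. As $\pi_i\ge1$, both $\lambda_ic_i(P)$ and $\lambda_ic_i(Q)$ lie in $[0,1]$. This proves (A1).

We have $B/\tau=r^{O(L)}$, so each entry of the signature takes $(r^L\log2n)^{O(1)}$ values. By (3) and (4) there are $(n\Gamma)^{O(1)}$ signatures. Let $W_L$ consist of the trivial walks and of the sets $X_m$ for all requests. ∎

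### 4.3 The Recursive Step

The next lemma is the core of the proof. The procedure in its proof depends on $Q$ and belongs only to the analysis.

**Lemma 4.4.** *Let $W_{k+1}$ be complete, and let $Q$ be admissible for a request $(\lambda,H)$ of depth $k$. Then there is a concatenation $\widehat P$ of at most $2K$ walks of $W_{k+1}\cup E$ that is parallel to $Q$ and satisfies*
$$\|\lambda(c(\widehat P)-c(Q))\|_\infty\le\tfrac34,\qquad|\langle h,c(\widehat P)-c(Q)\rangle|\le\tfrac{\tau_k}2\ \ (h\in H),\qquad c_0(\widehat P)\le c_0(Q).$$

*Proof.* Put $\Delta=D_k$, $u=\lambda c(Q)$ and $\omega_i=1+\lfloor u_i\rfloor$. Then $\|u\|_\pi\le\Delta$ and $u_i\le\omega_i\le1+u_i$.

We process $Q$ from its first vertex, starting with $y=0\in\mathbb R^d$ and $Z=\emptyset$. Step $j$ does the following.

1. For $i\notin Z$, let $z_i$ be $\omega_i$ times the integer obtained by rounding $r^2y_i$ toward zero. For $i\in Z$, let $z_i=0$. Let $(\lambda',H')$ be the child given by $(Z,z)$.
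2. Let $Q_j$ be the longest prefix, possibly trivial, of the unprocessed part of $Q$ that has $\lambda'$-load at most $D_{k+1}$. Append to $\widehat P$ a walk $P_j\in W_{k+1}$ that answers $Q_j$ for this child.
3. Let $\xi^j=\lambda(c(P_j)-c(Q_j))$. Add $\xi^j_i$ to $y_i$ for each $i\notin Z$. Then put into $Z$ every $i$ with $|y_i|>1/4$.
4. If $Q$ has an edge after $Q_j$, append that edge to $\widehat P$, regard it as processed, and call the step *full*. Otherwise stop.

Note that $y_i$ no longer changes once $i$ has entered $Z$.

*The pairs are legal.* The first pair $(\emptyset,0)$ is legal. Suppose that the first $J\le K$ steps used legal pairs. Consider one of these steps, with $Z$ and $z$ as at its beginning. Property (A1) for the child gives
$$|\xi^j_i|\le r^{-2}\quad(i\notin Z),\qquad|\xi^j_i|\le\frac1{4K}\quad(i\in Z).\tag{5}$$
Property (A2) for the checks $\pi\lambda z^\pm$ and $\pi\lambda$, all of which lie in $H'$, gives
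$$|\langle\pi z,\xi^j\rangle|\le2\tau_{k+1},\qquad\|\xi^j\|_\pi\le\langle\pi\lambda,c(P_j)+c(Q_j)\rangle\le2\langle\pi\lambda,c(Q_j)\rangle+\tau_{k+1}.$$
The walks $Q_j$ are disjoint parts of $Q$, so
$$\sum_{j\le J}\|\xi^j\|_\pi\le2\Delta+\tau_k/2\le3\Delta.\tag{6}$$

Consider the potential $\Phi=\sum_i\pi_i\omega_iy_i^2$. For $i\notin Z$ we have $|\omega_iy_i-r^{-2}z_i|\le r^{-2}\omega_i$. Using (5) and $\omega_i\le1+u_i$, step $j$ increases $\Phi$ by
$$\begin{aligned}\sum_{i\notin Z}\pi_i\omega_i\big(2y_i\xi^j_i+(\xi^j_i)^2\big)&\le2r^{-2}\langle\pi z,\xi^j\rangle+3r^{-2}\sum_{i\notin Z}\pi_i\omega_i|\xi^j_i|\\&\le r^{-2}\big(4\tau_{k+1}+3\|\xi^j\|_\pi+3r^{-2}\Delta\big).\end{aligned}$$
After $J\le r^3$ steps we therefore have $\Phi\le r^{-2}(2+9+3r)\Delta\le4\Delta/r$. Every $i\in Z$ has $y_i^2>1/16$, so at this time
$$\sum_{i\in Z}\pi_i\omega_i\le64\Delta/r.\tag{7}$$
In particular $\sum_{i\in Z}\pi_i\le\Delta$. By (6), the next vector $z$ satisfies
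$$\|z\|_\pi\le r^2\sum_{i\notin Z}\pi_i(1+u_i)|y_i|\le r^2(3\Delta+\Delta/4)\le K\Delta.$$
So the next pair is legal as well.

*There are at most $K$ steps.* Suppose that the first $K$ steps are all full, and let $Z^*$ be the set $Z$ after them. By the maximality of $Q_j$, the edges processed in a full step have $\lambda'$-load greater than $\Delta/\rho$. The sum of these loads thus exceeds $K\Delta/\rho=300r^2\Delta$.

On the other hand, every $\lambda'$ that was used is at most $r^2\lambda$ outside $Z^*$ and at most $4K\lambda$ on $Z^*$. By (7), the same sum is at most
$$r^2\Delta+4K\sum_{i\in Z^*}\pi_iu_i\le257r^2\Delta,$$
a contradiction.

*The errors are small.* Copied edges cause no error. By (5), the error in coordinate $i$ is at most $1/4+r^{-2}$ up to and including the step in which $i$ enters $Z$. Later steps add at most $K/(4K)$, so the total is at most $3/4$. Every $h\in H$ is a check of every child, so its total error is at most $K\tau_{k+1}=\tau_k/2$. The bound on $c_0$ follows from (A3). ∎

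**Lemma 4.5.** *From a complete set $W_{k+1}$ one can compute a complete set $W_k$ of size $(n\Gamma)^{O(1)}$, in time polynomial in $n$, $\Gamma$ and the total length of the walks in $W_{k+1}$.*

*Proof.* Fix a request $(\lambda,H)$ of depth $k$. Let $Y_0$ be the set of trivial walks. For $i=1,\dots,2K$, take the walks of $Y_{i-1}$ and all their extensions by one walk of $W_{k+1}\cup E$. Discard the walks of $\lambda$-load above $2D_k$. Obtain $Y_i$ by pruning with the signature
$$\Big(\lfloor8K\lambda c(P)\rfloor,\ \big(\lfloor4K\langle h,c(P)\rangle/\tau_k\rfloor\big)_{h\in H}\Big).$$
Let $W_k$ be the union of the sets $Y_{2K}$ over all requests.

Let $Q$ be admissible. Take $\widehat P$ from Lemma 4.4 and pad it with trivial walks to $2K$ pieces. By induction, the concatenation of its first $i$ pieces has a parallel representative in $Y_i$ such that

- its cost $c_0$ is no larger;
- each $\lambda_jc_j$ differs by at most $i/(8K)$;
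- each check differs by at most $i\tau_k/(4K)$.

The walks needed in this induction are never discarded. Indeed, every prefix of $\widehat P$ has $\lambda$-load at most $D_k+\tau_k/2$, and the error in the check $\pi\lambda$ adds at most $\tau_k/2$. For $i=2K$, these errors and those of Lemma 4.4 add up to (A1)–(A3).

The first part of the signature takes at most $N_\pi(16KD_k)\le\Gamma$ values. By (3) and (4), the second part has $O(L)$ entries with $r^{O(L)}$ values each, hence $\Gamma^{O(1)}$ values in total. ∎

*Proof of Theorem 4.1.* Apply Lemma 4.3 once and Lemma 4.5 $L$ times. Completeness of $W_0$ gives the required property. The size bound on $W_k$ does not depend on $W_{k+1}$, and every walk has at most $2n(2K)^L\le n\Gamma^{O(1)}$ edges. The running time follows. ∎

## 5 An Approximation Scheme for the Min-Norm $s$-$t$ Path Problem

**Theorem 5.1.** *For every $\varepsilon\in(0,1]$ one can compute, in time $n^{O(1/\sqrt\varepsilon)}$, a list of $s$-$t$ paths with the following property. For every $s$-$t$ path $Q$, some path $P$ in the list satisfies*
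$$\mathrm{Top}_\ell(P)\le(1+\varepsilon)\,\mathrm{Top}_\ell(Q)\qquad\text{for all }\ell\in[n].$$
*Consequently, MinNorm-Path has a $(1+\varepsilon)$-approximation with this running time.*

By (1), it suffices to approximate the convex function $g_Q$. One budget per threshold would already give a polynomial-time scheme. To reach the optimal exponent, we instead expand $g_Q$ in hat functions and give each scale its own accuracy and weight.

If $\varepsilon<1/n^2$, we list all paths in time $2^{O(n)}$. So assume $\varepsilon\ge1/n^2$. Let $\eta=4^{-p}$ be the largest power of $1/4$ that is at most $\varepsilon/32$. Fix $Q$. The algorithm tries all possibilities for the guesses below.

**Rounding.** Guess the largest value on $Q$. If it is $0$, any path of zero-valued edges will do. Otherwise, delete all edges of larger value and scale it to $1$.

Let $\theta_0=(1+\eta)^{-J}$, where $J$ is least with $\theta_0\le\eta/n$. Then $J=O(\eta^{-1}\log n)$. Round every value up to the grid $\{(1+\eta)^{-j}:0\le j\le J\}$. This increases each $\mathrm{Top}_\ell(Q)$ by a factor of at most $1+2\eta$. From now on we use the rounded values.

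**Breakpoints.** Guess the profile $a=a_Q$. It is monotone, has $b=\Theta(\log n)$ possible values, and jumps only at grid points. So there are at most $\binom{J+b+2}{b}=n^{O(\log(1/\eta))}$ guesses.

The *breakpoints* are $\theta_0$, the jumps of $a$, and the powers of $1/2$ in $[\theta_0,1]$. Their number is $m=O(\log n)$. If $\alpha<\beta$ are consecutive breakpoints, then $\beta\le2\alpha$ and $a$ is constant on $[\alpha,\beta)$.

**Costs.** For an interval $I=[x,y]$, let $h_I(v)=\frac12\min\{v-x,\,y-v\}^+$. Checking the possible positions of $v$ gives
$$h_I(v)=\frac{(v-x)^++(v-y)^+}2-\Big(v-\frac{x+y}2\Big)^+.\tag{8}$$
Put $\kappa_j=1+|j-p|$, and note that $\sum_j\kappa_j^{-2}<3$. We introduce two kinds of coordinates.

- For each breakpoint $\alpha$, there is a coordinate with cost $(v_e-\alpha)^+/(\eta a(\alpha))$ and weight $2^{-p}$.
- For consecutive breakpoints $\alpha<\beta$ and each *scale* $0\le j<2p$, cut $[\alpha,\beta]$ into $2^j$ equal intervals. For each such interval $I$, there is a coordinate with cost $\kappa_j^2h_I(v_e)/(\eta a(\alpha))$ and weight $2^{j-p}\kappa_j^{-4}$.

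These define $c$ and $\pi$. We run Theorem 4.1 with $c_0=0$, $\rho=2$ and $D=4m2^p$. We remove the cycles from every resulting $s$-$t$ walk and add the remaining path to the list.

**Lemma 5.2.** *We have $\Gamma_2(\pi,D)=n^{O(1/\sqrt\eta)}$. For the correct guesses, $\|c(Q)\|_\pi\le D$.*

*Proof.* By (2), a breakpoint coordinate of $c(Q)$ is at most $4^p$, so it contributes at most $2^p$ to $\|c(Q)\|_\pi$.

Now fix $[\alpha,\beta]$ and a scale $j$. At most $a(\alpha)/\alpha$ edges of $Q$ have value above $\alpha$. Each of them has $h_I(v_e)>0$ for at most one interval $I$ of this scale, and then $h_I(v_e)\le2^{-j}\alpha$. So the coordinates of this scale sum to at most $\kappa_j^22^{2p-j}$, and they contribute at most $2^p\kappa_j^{-2}$. Summing over all coordinates gives $\|c(Q)\|_\pi\le4m2^p$.

It remains to bound the sum in Lemma 3.2(a). A breakpoint contributes at most $2^{p/2}$. The $2^j$ coordinates of scale $j$ in one interval $[\alpha,\beta]$ contribute at most
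$$2^p\,2^{-(p-j)/2}\kappa_j^2\quad\text{if }j\le p,\qquad\qquad2^p\,2^{-(j-p)}\kappa_j^8\quad\text{if }j>p.$$
These bounds sum to $O(2^p)$ over $j$. Hence $\ln\Gamma_2(\pi,D)=O(m2^p)=O(\eta^{-1/2}\log n)$. ∎

**Lemma 5.3.** *For the correct guesses, let $P$ be a walk with $\|c(P)-c(Q)\|_\infty\le1$. For every $\theta\in[\theta_0,1]$ there is $\theta'\in[\theta,(1+\eta)\theta]$ with $g_P(\theta')\le g_Q(\theta)+4\eta a(\theta)$.*

*Proof.* For $\theta=1$ take $\theta'=1$. Otherwise $\theta\in[\alpha,\beta)$ for consecutive breakpoints $\alpha<\beta$. Put $R=g_P-g_Q$. The breakpoint coordinates give $|R(\alpha)|,|R(\beta)|\le\eta a(\alpha)$.

Let $I=[x,y]$ be an interval of scale $j$. Summing (8) over the edges of $P$ and of $Q$, and using the coordinate of $I$, we get
$$\Big|R\Big(\frac{x+y}2\Big)\Big|\le\max\{|R(x)|,|R(y)|\}+\eta a(\alpha)\kappa_j^{-2}.$$
By induction on the scale, $|R|\le4\eta a(\alpha)$ at all points $\alpha+i\eta(\beta-\alpha)$ with $0\le i\le4^p$. Let $\theta'$ be the first such point that is at least $\theta$. Then $\theta'\le\theta+\eta\alpha$ and $g_Q(\theta')\le g_Q(\theta)$. Since $a(\alpha)=a(\theta)$, the lemma follows. ∎

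*Proof of Theorem 5.1.* The running time follows from Lemma 5.2 and the number of guesses. For the correct guesses, Theorem 4.1 returns an $s$-$t$ walk $P$ to which Lemma 5.3 applies.

Fix $\ell\in[n]$. Let $\theta$ be the larger of $\theta_0$ and the $\ell$-th largest value of $Q$. Then
$$\ell\theta+g_Q(\theta)\le\mathrm{Top}_\ell(Q)+\eta\le(1+\eta)\mathrm{Top}_\ell(Q).$$
By (1), (2) and Lemma 5.3,
$$\mathrm{Top}_\ell(P)\le(1+\eta)\big(\ell\theta+g_Q(\theta)\big)+4\eta a(\theta)\le(1+19\eta)\,\mathrm{Top}_\ell(Q).$$
Removing cycles does not increase the left side. In terms of the original values, the factor is at most $(1+2\eta)(1+19\eta)\le1+\varepsilon$. By Lemma 3.1, the listed path of least norm is a $(1+\varepsilon)$-approximation. ∎

**Corollary 5.4.** *MinNorm-IntCov has a $(1+\varepsilon)$-approximation running in time $n^{O(1/\sqrt\varepsilon)}$.*

*Proof.* Clip the closed input intervals to the target $[s,t]$, where $s<t$. Take $s$, $t$ and the interval endpoints as vertices. Each interval becomes an edge from its left end to its right end, with the same value. Each vertex also gets a zero-valued edge to its left neighbor.

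The intervals on an $s$-$t$ path form a cover, and every cover contains the intervals of some $s$-$t$ path. Zero-valued edges do not affect $\mathrm{Top}_\ell$, so Theorem 5.1 and Lemma 3.1 apply. ∎

## 6 A Lower Bound on the Running Time

We use ETH in the form given by the sparsification lemma [15]: for some $\delta>0$, 3-SAT with $M$ clauses cannot be solved in time $O(2^{\delta M})$.

**Theorem 6.1.** *Assume ETH. There are constants $\gamma,\varepsilon_0>0$ such that, for every $\varepsilon\le\varepsilon_0$, MinNorm-Path has no $(1+\varepsilon)$-approximation running in time $O(n^{\gamma/\sqrt\varepsilon})$. This holds even for series-parallel graphs and for norms that are explicit maxima of scaled top-$\ell$ norms.*

*Proof.* Take a formula with $M$ clauses of three literal occurrences each. Let $k=\lfloor1/(3\sqrt\varepsilon)\rfloor\ge3$, and put
$$q=1+3/k\le2,\qquad u_j=q^{-j},\qquad\mu_j=\lceil q^{2j}\rceil.$$

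The graph is a series composition with one block per variable. A block consists of two parallel paths, one for each truth value. Each literal occurrence in clause $j$ puts the following edges in the block of its variable.

- The path that makes the literal true gets $2\mu_j$ edges of value $u_j$.
- The other path gets $\mu_j$ edges of value $(1+1/k)u_j$ and $\mu_j$ edges of value $(1-1/k)u_j$.

Thus $s$-$t$ paths correspond to assignments, and $n=12\sum_j\mu_j\le24Me^{6M/k}$.

On any $s$-$t$ path, clause $j$ contributes $6\mu_j$ edges of total value $6\mu_ju_j$. Since $(1+1/k)u_{j+1}\le(1-1/k)u_j$, these values are at least as large as those of all later clauses.

Let $\ell_j=6\sum_{i<j}\mu_i+3\mu_j$. Suppose that the assignment of a path $P$ falsifies $\varphi_j$ literals of clause $j$. The $3\mu_j$ largest values of that clause are then $\varphi_j\mu_j$ copies of $(1+1/k)u_j$ and $(3-\varphi_j)\mu_j$ copies of $u_j$. Hence
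$$\mathrm{Top}_{\ell_j}(P)=6\sum_{i<j}\mu_iu_i+(3+\varphi_j/k)\mu_ju_j.$$
Let $B_j$ be this number for $\varphi_j=2$, and define the norm $f=\max_j\mathrm{Top}_{\ell_j}/B_j$.

A satisfying assignment has norm at most $1$. Since $q^i\le\mu_iu_i\le2q^i$, we have $B_j\le12q^{j+1}/(q-1)\le8kq^j$. So an assignment that falsifies a clause has norm at least $1+1/(8k^2)>1+\varepsilon$. A $(1+\varepsilon)$-approximation therefore decides satisfiability.

As $k\ge1/(6\sqrt\varepsilon)$, the total time would be $\mathrm{poly}(M)\big(e^{O(M/k)}+e^{36\gamma M}\big)$. For small enough $\gamma$ and $\varepsilon_0$, this contradicts ETH. ∎

*Remark.* For $k=\max\{M,3\}$ the construction has polynomial size. So MinNorm-Path has no FPTAS unless P = NP.

## 7 An $O(\log\log n)$-Approximation for Perfect Matching

**Theorem 7.1.** *MinNorm-PerMat has a polynomial-time $O(\log\log n)$-approximation.*

The algorithm is a local search over perfect matchings. Corollary 4.2 lets us find an improving alternating cycle, of any length, that adds little to each budget. Here we use that $c_0$ may be negative.

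**Lemma 7.2.** *Let a bipartite graph have costs $c:E\to\mathbb Q^d_{\ge0}$, and suppose that some perfect matching $M^*$ has $c(M^*)\le\mathbf 1$. Let $p=\lceil\log_2(4d)\rceil$. In time $2^{O(d)}\mathrm{poly}(n)$ one can find a perfect matching $M$ with $c(M)\le44p\cdot\mathbf 1$.*

*Proof.* Delete the edges with some $c_i(e)>1$, and start from any perfect matching $M$. Write $x=c(M)$ and $\Phi(M)=\sum_ix_i^p$. If $\Phi(M)\le4d(22p)^p$, then $\|x\|_\infty\le44p$ and we stop. Otherwise we improve $M$ as follows.

Direct the edges outside $M$ from left to right and the edges of $M$ from right to left. Define
$$c'(e)=c(e),\quad c_0(e)=\sum_ip(x_i+2)^{p-1}c_i(e)\qquad(e\notin M),$$
$$c'(e)=0,\quad c_0(e)=-\sum_ix_i^{p-1}c_i(e)\qquad(e\in M).$$

Let $C$ be a simple directed cycle with $c'(C)\le2\cdot\mathbf 1$. Then $M\triangle C$ is a perfect matching. Suppose that in coordinate $i$ the switch adds $y\le2$ and removes $w\le x_i$. Then
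$$(x_i-w+y)^p\le(x_i-w)^p+p(x_i+2)^{p-1}y\le x_i^p-x_i^{p-1}w+p(x_i+2)^{p-1}y.$$
Summing over $i$ gives
$$\Phi(M\triangle C)\le\Phi(M)+c_0(C).\tag{9}$$

The set $M\triangle M^*$ consists of at most $n$ disjoint directed cycles, each with $c'\le\mathbf 1$. Since $c_i(M\setminus M^*)\ge x_i-1$, their total cost $c_0$ is at most
$$\sum_i\big((p+1)(x_i+2)^{p-1}-x_i^p\big).$$
We claim that $(p+1)(x_i+2)^{p-1}\le x_i^p/4+(22p)^p$. For $x_i\ge20p$, the left side is at most $(p+1)e^{1/10}x_i^{p-1}\le x_i^p/4$. For $x_i<20p$, it is at most $(22p)^p$. The total cost is thus at most $-\Phi(M)/2$, and one of the cycles has $c_0\le-\Phi(M)/(2n)$.

Apply Corollary 4.2 to $c'$ and $c_0$, with $b=\mathbf 1$ and $\varepsilon=1$. It yields a closed walk with $c'\le2\cdot\mathbf 1$ and $c_0\le-\Phi(M)/(2n)$, which has at most $\Lambda=n2^{O(d)}$ edges. Decompose this walk into simple cycles. Each has $c'\le2\cdot\mathbf 1$, and one has $c_0\le-\Phi(M)/(2n\Lambda)$. By (9), switching along that cycle multiplies $\Phi$ by at most $1-1/(2n\Lambda)$.

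Initially $\Phi\le dn^p$, so the search stops after $O(n\Lambda p\log n)$ switches. ∎

*Proof of Theorem 7.1.* Let $M^*$ be optimal. Guess its largest value. If it is $0$, find a perfect matching of zero-valued edges. Otherwise, delete the edges of larger value and scale it to $1$.

Use the $d=O(\log n)$ thresholds $\theta=2^{-j}$ with $0\le j\le\lceil\log_2n\rceil$. Guess the values of $a=a_{M^*}$ at these thresholds. By monotonicity there are $2^{O(\log n)}$ guesses. For each guess, run Lemma 7.2 with the costs $(v_e-\theta)^+/a(\theta)$, abandoning the run if it fails or exceeds its time bound. Return the matching of least norm.

For the correct guess, (2) shows that the hypothesis of the lemma holds. We obtain a perfect matching $M$ with $g_M(\theta)\le44p\,a(\theta)$ at every threshold, where $p=O(\log\log n)$.

Given $\ell\in[n]$, let $\theta$ be the least threshold that is at least the $\ell$-th largest value of $M^*$. Either $\theta$ is at most twice that value, or $\theta\le1/n$. In both cases $\ell\theta\le2\,\mathrm{Top}_\ell(M^*)$. By (1) and (2),
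$$\mathrm{Top}_\ell(M)\le(2+176p)\,\mathrm{Top}_\ell(M^*).$$
Lemma 3.1 completes the proof. ∎

## 8 Concluding Remarks

Under ETH, the time needed to approximate the min-norm $s$-$t$ path within $1+\varepsilon$ is $n^{\Theta(1/\sqrt\varepsilon)}$.

For perfect matching our result is weaker. We neither obtain a constant factor nor rule one out. The obstacle is that Theorem 4.1 replaces the pieces of a walk without regard to vertex-disjointness, so we can use it for only one alternating cycle at a time. Improving the ratio $O(\log\log n)$, extending it to non-bipartite graphs, and determining the approximability of min-norm $s$-$t$ cut remain open.
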